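\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[The Classification of Universal Sequences]
{The Classification of Universal Sequences for Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An increasing sequence of integers is universal if every knot and link has a diagram in which the number of sides of each face is a term of the sequence. We determine all universal sequences. They are the sequences that begin with $2$ or $3$, have greatest common divisor $1$, and differ from $(2,3)$. In particular, $(2,n)$ is universal for every odd $n\ge5$, and $(3,n)$ is universal for every $n\ge4$ not divisible by $3$. Of these pairs, only $(3,4)$ was previously known to be universal. The diagrams can always be taken to be prime.
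\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A knot has infinitely many diagrams, and each of them cuts the $2$-sphere into polygons. It is natural to ask how few kinds of polygon are needed to draw all knots. In this paper we find every list of polygons that suffices.

We count knots among links. A \emph{projection} is a link diagram on $S^2$ without its crossing information, and its complementary regions are its \emph{faces}. Diagrams and projections are assumed to be connected and reduced, so that there are no nugatory crossings. The following notion is due to Adams, Shinjo and Tanaka \cite{AST}.

\begin{defn}
Let $S=(a_1,a_2,\dots)$ be a finite or infinite strictly increasing sequence of integers with $a_1\ge2$. An \emph{$S$-diagram} is a diagram in which the number of sides of every face belongs to $S$. A link \emph{realizes} $S$ if it has an $S$-diagram, and $S$ is \emph{universal} if every link realizes it.
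\end{defn}

It was shown in \cite{AST} that $(3,5,7,\dots)$ is universal, as are $(2,n,n+1,\dots)$ for $n\ge3$ and $(3,n,n+1,\dots)$ for $n\ge4$. The same paper treats the finite sequences $(3,4,5)$ and $(2,4,5)$, as well as $(3,4,n)$ for knots, and asks whether two terms can be enough. Jablan, Kauffman and Lopes \cite{JKL} gave another construction of $(3,4,5)$-diagrams, and Even-Zohar, Hass, Linial and Nowik \cite{EHLN} showed that every link has a diagram with only two odd-sided faces. The strongest results on finite sequences that we know of are those of Shinjo and Tanaka \cite{ST}. They proved that $(2,4,2k+1)$ is universal for all $k\ge2$, and they found a universal sequence of length two.

\begin{thm}[{\cite[Theorem 3.1]{ST}}]\label{thm:ST}
Every link has a $(3,4)$-diagram.
\end{thm}

Each of these finite sequences contains $4$, and the constructions rely on an unlimited supply of quadrilaterals. They do not reach sequences such as $(2,5)$ or $(3,5)$. On the side of graph theory, Manecke \cite{Man} has constructed $4$-valent polytopes in which all faces other than a prescribed collection are triangles and $n$-gons, for $n\ge5$ not divisible by $3$. The links that project to these graphs are not considered there.

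There are three simple obstructions to universality. If a projection has $v$ crossings and $p_i$ faces with $i$ sides, then Euler's formula gives
\begin{equation}\label{eqn:Euler}
\sum_i p_i=v+2,\qquad \sum_i(4-i)p_i=8.
\end{equation}
First, a universal sequence must therefore begin with $2$ or $3$. Second, a $(2,3)$-diagram has at most six crossings, so $(2,3)$ is not universal. Third, by \cite[Theorem 2.3]{AST}, if $d>1$ divides every term of $S$, then a link realizing $S$ has at least $d$ components. Our main theorem says that there are no other obstructions.

Call a diagram or projection \emph{prime} if no face is a monogon and no two faces have more than one edge in common. This implies that it is reduced, and that it is not a connected sum of smaller ones.

\begin{thm}\label{thm:main}
For a sequence $S=(a_1,a_2,\dots)$, the following are equivalent.
\begin{enumerate}
\item[i)] $S$ is universal.
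\item[ii)] Every link has a prime $S$-diagram.
\item[iii)] Some knot of crossing number at least five realizes $S$.
\item[iv)] $a_1\le3$, the terms of $S$ have greatest common divisor $1$, and $S\ne(2,3)$.
\end{enumerate}
\end{thm}

In particular, a sequence that is universal for knots is universal for all links. The universal sequences that are minimal under inclusion are
\begin{equation}\label{eqn:minimal}
\begin{array}{ll}
(2,n), & n\ge5 \text{ odd},\\
(3,n), & n\ge4 \text{ not divisible by } 3,\\
(2,3,n), & n\ge6 \text{ divisible by } 6.
\end{array}
\end{equation}
So every pair left open as a candidate in the first question of \cite{AST}, apart from $(2,3)$, is universal. For the pair $(3,4)$ we quote Theorem~\ref{thm:ST}. All the other sequences in \eqref{eqn:minimal} are treated here without using it.

The proof begins with many parallel copies of a diagram of the trivial knot. This creates a large number of quadrilaterals, which we tile by straight trominoes. One crossing is inserted in each tromino, and the tiling is chosen so that these crossings spell a braid whose closure is the given link. Each inserted crossing is then replaced by a tangle, called a switch, that corrects the three faces of its tromino at once. Two ingredients come from earlier work. Running a closed braid along an unknot of writhe zero with prescribed faces is the starting point of \cite{ST}. Inserting a crossing that turns three quadrilaterals into two triangles and two pentagons is the last step of the proof for $(3,4,5)$ in \cite{AST}.

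In Section~\ref{S:switch} we construct the switches, and in Section~\ref{S:tiling} we carry out the tiling. In Section~\ref{S:universal} we prove Theorem~\ref{thm:main} and list some questions.

\section{Switches}\label{S:switch}

Two faces are \emph{opposite} at a crossing if they occupy diagonally opposite corners there. In a prime projection the four faces at a crossing are distinct, and opposite faces have no edge in common, since they receive the same checkerboard color.

By a \emph{tangle} we mean what remains of a prime projection when a small open disk about one crossing is removed. We draw it in a disk with endpoints NW, NE, SE and SW, and we allow ourselves to rotate it. It has left, top, right and bottom \emph{outer regions}, and its other regions are its \emph{inner faces}. Its \emph{type} is $(l,t,r,b)$, where the entries count the corners that the four outer regions have at crossings of the tangle. It is an \emph{$S$-tangle} if the number of sides of each inner face belongs to $S$.

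Suppose that a tangle consists of two immersed arcs and no closed curves. We call it \emph{diagonal}, \emph{horizontal} or \emph{vertical} according as NW is joined to SE, NE or SW. The tangle $X$ with a single crossing, which comes from the two-crossing projection of the Hopf link, is diagonal of type $(1,1,1,1)$.

\begin{lemma}\label{lem:replace}
Let $P'$ be obtained from a prime projection $P$ by replacing a crossing $c$ with a tangle $T$ of type $(l,t,r,b)$. Then $P'$ is prime. Its faces are the inner faces of $T$ and the faces of $P$, where the four faces at $c$ gain $l-1$, $t-1$, $r-1$ and $b-1$ sides. If $T$ is diagonal, then every link with projection $P$ also has projection $P'$.
\end{lemma}

\begin{proof}
The description of the faces is immediate. An inner face of $T$ shares at most one edge with any other face, because $T$ comes from a prime projection. Two faces of $P$ can meet along an edge inside $T$ only if they are neighbors at $c$. In that case they share just one edge in $P$ and just one edge in $T$, and these join to form a single edge of $P'$. So $P'$ is prime.

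Suppose that $T$ is diagonal and that crossing information is given on $P$. Choose heights on $T$ that decrease strictly along the arc replacing the overstrand at $c$, and then continue to decrease along the other arc. With these heights, the two arcs can be straightened by an isotopy to give the original crossing.
\end{proof}

We combine tangles as in \cite{Conway}. The \emph{sum} $T+T'$ has $T$ to the left of $T'$, and the \emph{stack} $T*T'$ has $T$ above $T'$. Both are tangles in our sense, by Lemma~\ref{lem:replace} applied to two crossings of the trefoil projection. If $T$ and $T'$ have types $(l,t,r,b)$ and $(l',t',r',b')$, then
\begin{itemize}
\item $T+T'$ has type $(l,\,t+t',\,r',\,b+b')$ and one new inner face, with $r+l'$ sides;
\item $T*T'$ has type $(l+l',\,t,\,r+r',\,b')$ and one new inner face, with $b+t'$ sides.
\end{itemize}
A sum of diagonal and horizontal tangles is diagonal if the number of diagonal terms is odd, and horizontal otherwise. The same holds for stacks, with vertical in place of horizontal. Let $H_k$ be the sum, and $V_k$ the stack, of $k$ copies of $X$. Their types are $(1,k,1,k)$ and $(k,1,k,1)$, and their inner faces are bigons.

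\begin{defn}
An \emph{$S$-switch} is a diagonal $S$-tangle whose type $(l,t,r,b)$ satisfies
\[
l+4,\quad t+2,\quad r+4,\quad b+2\ \in S.
\]
\end{defn}

For example, $X$ is a $(3,5)$-switch. We now construct a switch for every sequence in \eqref{eqn:minimal} other than $(3,4)$.

\begin{lemma}\label{lem:2n}
There is a $(2,n)$-switch for every odd $n\ge5$.
\end{lemma}

\begin{proof}
For $n=5$, take $H_3$. Suppose that $n\ge7$. For $a\ge3$, put
\[
C_a=X*H_{n-1}*V_{a-2}.
\]
This tangle has type $(a,1,a,1)$, and its inner faces are bigons and two $n$-gons. It is horizontal, because $H_{n-1}$ is horizontal and we have only twisted its two top ends and its two bottom ends. Now form the sum
\[
V_{n-4}+C_4+C_{n-4}+C_4+\dots+C_4+C_{n-4}
\]
with $n-2$ terms. Each new inner face has $(n-4)+4=n$ sides. Only the first term is diagonal, so the sum is diagonal. Its type is $(n-4,\,n-2,\,n-4,\,n-2)$.
\end{proof}

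\begin{lemma}\label{lem:23n}
There is a $(2,3,n)$-switch for every positive multiple $n$ of $6$.
\end{lemma}

\begin{proof}
The tangles $X+V_2$ and $V_2+X$ are vertical, of types $(1,2,2,2)$ and $(2,2,1,2)$. Hence
\[
J=(X+V_2)*X*(V_2+X)
\]
is diagonal of type $(4,2,4,2)$. Its inner faces are two bigons and four triangles. A quarter turn of $J$ has type $(2,4,2,4)$ and is a $(2,3,6)$-switch. For $n\ge12$, the stack $X*J*V_{n-9}$ is diagonal, since $n-9$ is odd. Its two new inner faces are triangles, and its type is $(n-4,\,1,\,n-4,\,1)$.
\end{proof}

Without bigons we cannot use twisted pairs of strands, so we turn to triples. For $k\ge2$, let $\Sigma_k$ be the projection in a disk of the $3$-string braid $(\sigma_1\sigma_2)^k$, with crossings $c_1,\dots,c_{2k}$ from top to bottom. (See Figure~\ref{fig:strip}.) Call its left and right regions $\lambda$ and $\rho$. Call the others $d_0,\dots,d_{2k+1}$, where $d_j$ has corners at those of $c_{j-1},c_j,c_{j+1}$ that exist. Thus $d_2,\dots,d_{2k-1}$ are triangles. We record two facts.
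\begin{enumerate}
\item[(a)] There is one edge between $d_j$ and $d_{j+1}$, one between $d_j$ and $\lambda$ for $j$ even, and one between $d_j$ and $\rho$ for $j$ odd. There are no other edges.
\item[(b)] At $c_j$, the region $d_{j-1}$ is opposite $d_{j+1}$. The region $d_j$ is opposite $\lambda$ if $j$ is odd and opposite $\rho$ if $j$ is even.
\end{enumerate}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[xscale=1.3,yscale=1.0]
\draw[thick,rounded corners] (1,0.3)--(1,0)--(3,-2)--(3,-3)--(2,-4)--(2,-4.3);
\draw[thick,rounded corners] (2,0.3)--(2,0)--(1,-1)--(1,-2)--(3,-4)--(3,-4.3);
\draw[thick,rounded corners] (3,0.3)--(3,-1)--(1,-3)--(1,-4.3);
\node at (1.5,0.05) {$d_0$}; \node at (2.5,-0.5) {$d_1$};
\node at (1.5,-1.5) {$d_2$}; \node at (2.5,-2.5) {$d_3$};
\node at (1.5,-3.5) {$d_4$}; \node at (2.5,-4.05) {$d_5$};
\node at (0.3,-2) {$\lambda$}; \node at (3.7,-2) {$\rho$};
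\node at (1.1,-0.5) {\scriptsize$c_1$}; \node at (2.9,-1.5) {\scriptsize$c_2$};
\node at (1.1,-2.5) {\scriptsize$c_3$}; \node at (2.9,-3.5) {\scriptsize$c_4$};
\node[above] at (1,0.3) {$e_0$}; \node[above] at (2,0.3) {$e_1$};
\node[above] at (3,0.3) {$e_2$}; \node[below] at (3,-4.3) {$e_3$};
\node[below] at (2,-4.3) {$e_4$}; \node[below] at (1,-4.3) {$e_5$};
\end{tikzpicture}
\end{center}
\caption{The projection $\Sigma_k$ for $k=2$.}\label{fig:strip}
\end{figure}

\begin{lemma}\label{lem:G}
Let $m\ge4$ be an integer not divisible by $3$. There is a diagonal tangle $G_m$ of type $(m-1,\,2,\,m-1,\,2)$ whose inner faces are triangles and two $m$-gons $F$ and $F'$. Moreover, $F$ is opposite $F'$ at one crossing, $F$ is opposite the top region at a second, and $F'$ is opposite the bottom region at a third.
\end{lemma}

\begin{proof}
Put $k=m-2$. Take $\Sigma_k$ and $\Sigma_{k+1}$, and mark the labels of the latter with primes. Number the endpoints of each clockwise, as in Figure~\ref{fig:strip}. Glue the two disks into a sphere by identifying $e'_i$ with $e_{i+1}$, indices being taken modulo $6$. The regions along the boundary are joined as follows.
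\[
\begin{array}{l|cccccc}
\text{region of }\Sigma_k & \lambda & d_0 & d_1 & \rho & d_{2k+1} & d_{2k}\\
\text{corners} & k&1&2&k&1&2\\ \hline
\text{region of }\Sigma_{k+1} & d'_{2k+2} & \lambda' & d'_0 & d'_1 & \rho' & d'_{2k+3}\\
\text{corners} & 2&k+1&1&2&k+1&1\\ \hline
\text{sides of the face} & m&m&3&m&m&3
\end{array}
\]
All other faces are triangles. By (a), two boundary regions of either disk share an edge only if they are consecutive along the boundary, and then only the edge ending between them. So the resulting projection $B$ is prime.

We next find the components of $B$. Writing $ij$ for a strand from $e_i$ to $e_j$, the strands of $\Sigma_k$ are
\[
05,\ 14,\ 23\ \ (k\equiv0),\qquad 03,\ 15,\ 24\ \ (k\equiv1),\qquad 04,\ 13,\ 25\ \ (k\equiv2),
\]
where the congruences are modulo $3$. If $m\equiv2$, then $\Sigma_k$ contributes $05,14,23$ and, after the shift of indices, $\Sigma_{k+1}$ contributes $14,02,35$. There are two components, one of which passes through $e_1$ and $e_4$ only. If $m\equiv1$, the contributions are $04,13,25$ and $01,25,34$. Again there are two components, one of which passes through $e_2$ and $e_5$ only.

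In both cases $e_4$ and $e_5$ lie on different components. The two strands through $c'_{2k+2}$ end at $e'_3=e_4$ and $e'_4=e_5$, so this is a crossing between the two components. Removing it therefore leaves a diagonal tangle $G_m$. By (b), the faces at that crossing are the opposite $m$-gons $d'_{2k+2}$ and $\rho'$ and the opposite triangles $d'_{2k+3}$ and $d'_{2k+1}$. Take $d'_{2k+3}=d_{2k}$ as the top region and $d'_{2k+1}$ as the bottom region. The type is then as claimed.

The remaining $m$-gons are $F=\rho=d'_1$ and $F'=\lambda'$. By (b), the three required crossings are $c'_1$, $c_{2k}$ and $c'_{2k+1}$.
\end{proof}

\begin{lemma}\label{lem:3n}
There is a $(3,n)$-switch for every $n\ge5$ not divisible by $3$.
\end{lemma}

\begin{proof}
Call a diagonal $(3,n)$-tangle of type $(a+1,\,1,\,a+1,\,1)$ an \emph{$a$-twist}. Replacing a crossing by a suitably rotated $a$-twist adds $a$ sides to either chosen pair of opposite faces. It does not change the other faces already present or the way in which the strands are connected. Let $A$ be the set of $a\ge0$ for which an $a$-twist exists. The tangle $X$ shows that $0\in A$.

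The top region of an $a$-twist has just one corner, and at that crossing the left and right regions are opposite. Replacing this crossing by an $a'$-twist gives an $(a+a')$-twist. Hence $A$ is closed under addition. The sum $X+G_n+X$ is diagonal of type $(1,4,1,4)$, and its two new inner faces are $n$-gons. A quarter turn of it is a $3$-twist, so $A$ contains every nonnegative multiple of $3$.

An $(n-5)$-twist is a $(3,n)$-switch. This settles the case $n\equiv2\pmod3$.

Suppose that $n\equiv1\pmod 3$ and $n\ge10$. Then $n-4\in A$. In $G_4$, insert an $(n-4)$-twist at the crossing where $F$ and $F'$ are opposite, so that they become $n$-gons. This gives a diagonal $(3,n)$-tangle $G$ of type $(3,2,3,2)$. The two new inner faces of $X*G*X$ are triangles and its type is $(5,1,5,1)$, so $4\in A$. It follows that
\[
n-2=4+4+(n-10)\in A.
\]
Now insert an $(n-2)$-twist at the middle crossing of $V_3$, so that both bigons become $n$-gons. The result is a $2$-twist. Therefore $n-5=2+(n-7)\in A$.

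Finally, let $n=7$. In $G_4$, insert $3$-twists at the second and third crossings of Lemma~\ref{lem:G}. They turn $F$ and $F'$ into heptagons and add three corners to each of the top and bottom regions. The result is a diagonal $(3,7)$-tangle of type $(3,5,3,5)$, which is a switch.
\end{proof}

\section{Tiling a Cable}\label{S:tiling}

\begin{defn}
An \emph{$S$-template} is a prime $S$-diagram of the trivial knot with writhe zero.
\end{defn}

\begin{thm}\label{thm:tiling}
If there are an $S$-template and an $S$-switch, then every link has a prime $S$-diagram.
\end{thm}

\begin{proof}
Let $L$ be a link and let $D$ be an oriented $S$-template. The number $v$ of crossings of $D$ is even, since its writhe is zero.

\medskip
\emph{Step 1: A braid for $L$.} We use the theorems of Alexander and Markov; see \cite{Birman}. Write $L$ as the closure of a braid word $w$ of length $|w|$ on $p$ strings. Choose $q\ge|w|+3$ so that $N=3q+1$ is greater than $p$ and $|w|+N-p$ is even. For $j=0,1,2$, let $u_j$ be the product of those $\sigma_i$ with $p\le i\le N-1$ and $i\equiv j\pmod3$. Consider the $N$-string braid
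\[
\beta=w\,u_0u_1u_2.
\]
Each of $\sigma_{N-1},\dots,\sigma_p$ occurs exactly once in this word, so they can be deleted in turn by conjugation and destabilization. Hence the closure of $\beta$ is $L$.

Take the letters of $w$ one at a time, then $u_0$, $u_1$ and $u_2$, and then empty words. This writes
\begin{equation}\label{eqn:beta}
\beta=\beta_1\beta_2\cdots\beta_q,\qquad \beta_s=\prod_{i\in I_s}\sigma_i^{\pm1},
\end{equation}
where distinct elements of each set $I_s\subset\{1,\dots,N-1\}$ differ by at least $3$. The sum $\sum_s|I_s|=|w|+N-p$ is even.

\medskip
\emph{Step 2: The cable.} Replace the projection of $D$ by a band of $N$ parallel strands, numbered $1,\dots,N$ from left to right, and call the resulting projection $Q$. Each face of $D$ gives a face of $Q$ with the same number of sides. All other faces of $Q$ are quadrilaterals, which we call \emph{cells}. Over each edge of $D$ there is a \emph{rung} of $N-1$ cells running across the band. Over each crossing there is an $(N-1)\times(N-1)$ \emph{block} of cells. The number of cells is thus
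\[
2v(N-1)+v(N-1)^2=v(N^2-1).
\]
Every edge of $Q$ lies on a cell, and the four neighbors of a cell are distinct because $D$ is reduced. So $Q$ is prime.

A \emph{tromino of index $i$} consists of a cell lying between strands $i$ and $i+1$ of a band, together with its two neighbors across those strands, which are required to be cells as well. To \emph{pinch} the tromino is to make these two strands cross once at the middle cell, as in Figure~\ref{fig:pinch}. The middle cell splits into two triangles, the end cells become pentagons, and no other face changes. Each triangle has three distinct neighbors, and the projection remains prime. Trominoes with no cell in common can be pinched independently.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\foreach \x in {0,1,2,3} \draw[thick] (\x,-0.3)--(\x,1.5);
\foreach \y in {0,1.2} \draw[thick] (-0.3,\y)--(3.3,\y);
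\foreach \x in {0.5,1.5,2.5} \node at (\x,0.6) {$4$};
\node[below] at (1,-0.3) {\scriptsize$i$};
\node[below] at (2,-0.3) {\scriptsize$i+1$};
\end{scope}
\node at (4,0.6) {$\longrightarrow$};
\begin{scope}[xshift=5cm]
\foreach \x in {0,3} \draw[thick] (\x,-0.3)--(\x,1.5);
\foreach \y in {0,1.2} \draw[thick] (-0.3,\y)--(3.3,\y);
\draw[thick] (1,-0.3)--(1,0.15)--(2,1.05)--(2,1.5);
\draw[thick] (2,-0.3)--(2,0.15)--(1,1.05)--(1,1.5);
\node at (0.55,0.6) {$5$}; \node at (2.45,0.6) {$5$};
\node at (1.5,0.22) {$3$}; \node at (1.5,0.98) {$3$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Pinching a tromino of index $i$.}\label{fig:pinch}
\end{figure}

\medskip
\emph{Step 3: The tiling.} Fix distinct crossings $x$ and $y$ of $D$. At $x$, regard one band as vertical and the other as horizontal. The block at $x$ and the two adjacent rungs of the horizontal band form a rectangle $R$ of cells, with $3q$ rows and $N+1$ columns. Number the columns $0,\dots,N$, so that for $1\le i\le N-1$ column $i$ lies between the vertical strands $i$ and $i+1$. Columns $0$ and $N$ are the two rungs.

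Divide $R$ into $q$ strips of three rows each, numbered in the order in which the vertical band meets them. For each $i\in I_s$, cover columns $i-1$, $i$ and $i+1$ of the $s$th strip by three horizontal trominoes of index $i$. These do not overlap, by the spacing of $I_s$. Call them \emph{active}. Cover each remaining column of the strip by one vertical tromino. (See Figure~\ref{fig:tiling}.)

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.65]
\foreach \c in {0,4} \foreach \j in {0,1,2}
  \draw[thick,fill=gray!30] (\c,\j) rectangle ++(3,1);
\foreach \c in {3,7,8,9,10} \draw[thick] (\c,0) rectangle ++(1,3);
\foreach \c in {0,...,10} \node at (\c+0.5,-0.5) {\scriptsize$\c$};
\end{tikzpicture}
\end{center}
\caption{A strip with $N=10$ and $I_s=\{1,5\}$. The active trominoes are shaded.}\label{fig:tiling}
\end{figure}

Cut every rung outside $R$ into $q$ trominoes. Cut every block other than the one at $x$ into $3\times3$ squares, and cover each square by three parallel trominoes, in either direction. Every cell now belongs to exactly one tromino. Call the trominoes that are not active \emph{passive}. The index of a passive tromino is one of $2,5,\dots,3q-1$. Let $n_s$ be the number of passive trominoes of index $3s-1$.

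We claim that the directions can be chosen so that every $n_s$ is even. The total number of trominoes is $v\cdot(N^2-1)/3$, which is even. The number of active ones is $3\sum_s|I_s|$, which is also even. So $n_1+\dots+n_q$ is even. For each $s\ge2$, the block at $y$ contains a square whose central cell lies between strands $2$ and $3$ of one band and between strands $3s-1$ and $3s$ of the other. Changing the direction of the trominoes in this square changes the parities of $n_1$ and $n_s$ and no others. We can therefore make $n_2,\dots,n_q$ even, and then $n_1$ is even too.

\medskip
\emph{Step 4: The crossing information.} Pinch every tromino. Wherever two bands cross, let one pass entirely over the other, as prescribed by $D$. The crossings created by pinching join consecutive strands of a band, and a pinch of index $i$ contributes a letter $\sigma_i^{\pm1}$ whose sign we are free to choose. The diagram thus represents a closed braid in a tubular neighborhood of the knot given by $D$, with the blackboard framing. That knot is trivial, and the framing is the zero framing because the writhe is zero. So the diagram represents the ordinary closure of the braid that is read by going once along the band.

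Start reading where the vertical band enters the block at $x$. The vertical trominoes of $R$ pinch the horizontal band. Hence we first meet all the active letters, strip by strip, and then all the passive letters. In the $s$th strip, each $i\in I_s$ contributes three letters $\sigma_i^{\pm1}$, and letters with different indices commute. Choose the signs so that two of the three cancel and the third agrees with \eqref{eqn:beta}. The active letters then multiply to $\beta$. The passive letters commute with one another, and each index occurs an even number of times. Make half of the letters of each index positive and half negative, so that their product is trivial. We now have a prime diagram of $L$.

\medskip
\emph{Step 5: The faces.} Replace each crossing created by pinching with a copy of the $S$-switch, placed with its left and right regions in the two pentagons. By Lemma~\ref{lem:replace}, the result is a prime projection of $L$. If the switch has type $(l,t,r,b)$, then the two pentagons of each tromino become faces with $l+4$ and $r+4$ sides, and the two triangles become faces with $t+2$ and $b+2$ sides. These numbers lie in $S$. Every other face is an inner face of a switch or has the same number of sides as a face of $D$. So we have a prime $S$-diagram of $L$.
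\end{proof}

\section{Universal Sequences}\label{S:universal}

It remains to supply the templates, and to check primeness in the case that we quote.

\begin{lemma}\label{lem:template}
There is a $(2,n)$-template for every odd $n\ge3$, and a $(3,n)$-template for every $n\ge4$ not divisible by $3$.
\end{lemma}

\begin{proof}
Let $n$ be odd. The two-crossing projection of the Hopf link has four bigons $F_1,F_2,F_3,F_4$, in cyclic order. Replace both crossings by copies of $V_{n-1}$, one enlarging $F_1$ and $F_3$ and the other enlarging $F_2$ and $F_4$. The result is prime by Lemma~\ref{lem:replace}, and its faces are four $n$-gons and some bigons. Since $n-1$ is even, we can choose the crossings in each copy to cancel in pairs by Reidemeister~II moves, which preserve the writhe. The cancellations merge $F_2$ with $F_4$ and $F_1$ with $F_3$. They leave a diagram with no crossings and two regions, which is a single circle.

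Now let $n\ge4$ be prime to $3$, and take the braid closure of $\Sigma_n$. Its faces are two $n$-gons and $2n$ triangles, and it is prime by fact (a) of Section~\ref{S:switch}. We have
\[
\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}=1,
\qquad
\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}=\sigma_2^{-1}\sigma_1.
\]
So we can choose signs in $(\sigma_1\sigma_2)^n$ to obtain the braid $\sigma_1\sigma_2^{-1}$ if $n\equiv1\pmod3$, and $\sigma_2^{-1}\sigma_1$ if $n\equiv2\pmod3$. In both cases the closure is the trivial knot and the writhe is zero.
\end{proof}

\begin{lemma}\label{lem:34}
Every $(3,4)$-diagram is prime.
\end{lemma}

\begin{proof}
If not, some circle cuts the diagram in exactly two edges and has crossings on both sides. Among the disks bounded by such circles, choose one, $\Delta$, with the fewest crossings. Its boundary passes through two faces. Since the diagram is reduced, the two cut edges end at distinct crossings on each side of the circle. So each of the two faces has at least two corners on each side, and hence exactly two.

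Let $c$ and $c'$ be the ends of the cut edges in $\Delta$. They are joined by one edge from each of the two faces. These two edges form a closed curve in $\Delta$, which encloses the fourth edge at $c$ and the fourth edge at $c'$. If those edges coincide, the diagram has a bigon. If they do not, a circle just inside the closed curve contradicts the choice of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly ii) implies i), and i) implies iii).

Assume iii). Then $a_1\le3$ by \eqref{eqn:Euler}, and the terms of $S$ have no common divisor greater than $1$ by \cite[Theorem 2.3]{AST}. Suppose that $S=(2,3)$. By \eqref{eqn:Euler}, an $S$-diagram of the knot has $6-p_2$ crossings, so $p_2\le1$. If $p_2=0$, all faces are triangles, which is impossible for a knot by the theorem just cited. If $p_2=1$, there are ten edges, and one checkerboard color class consists entirely of triangles. Each edge borders exactly one face of that class, so $3$ divides $10$, which is false. Hence iv) holds.

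Assume iv). We claim that $S$ contains one of the sequences in \eqref{eqn:minimal}. If $a_1=3$, then $S$ has a term $n\ge4$ not divisible by $3$, and so contains $(3,n)$. If $a_1=2$, then $S$ has an odd term, and we are done if some odd term is at least $5$. Otherwise $3\in S$, and since $S\neq(2,3)$ there is also an even term $n\ge4$. Either $n$ is not divisible by $3$ and $S$ contains $(3,n)$, or $n$ is divisible by $6$ and $S$ contains $(2,3,n)$. This proves the claim.

It therefore suffices to prove ii) for the sequences in \eqref{eqn:minimal}. For $(3,4)$, use Theorem~\ref{thm:ST} and Lemma~\ref{lem:34}. Each of the others has a switch, by Lemmas~\ref{lem:2n}, \ref{lem:23n} and \ref{lem:3n}. Each also has a template by Lemma~\ref{lem:template}, since a $(2,3)$-template is a $(2,3,n)$-template. Theorem~\ref{thm:tiling} now completes the proof.
\end{proof}

\medskip

{\bf Questions:}

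\begin{enumerate}

\item Let $S$ be universal and different from $(3,4)$, and prescribe finitely many faces whose numbers of sides lie outside $S$. When does every link have a diagram with exactly these faces outside $S$? For $S=(3,4)$ and no bigons, this is answered in \cite{ST}.

\item By \cite[Lemma 2.4]{AST}, the links that realize $(2,4,6,\dots)$ are the unions of two trivial links. Do they all realize $(2,2k)$ for each $k\ge2$? Which links realize $(3,3k)$?

\item If $n\ge4$ is not divisible by $3$, does every link have a $(3,n)$-diagram whose underlying graph is $3$-connected, and so is the graph of a convex polytope? For $n\ge7$, our switches contain pairs of crossings that separate the graph.

\end{enumerate}

\end{document}
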